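\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}

\title{The real rank of monomials up to a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real Waring rank of every monomial of degree $d$ in $n+1$ variables up to a factor $O(\min\{\log^2 n,\log d\})$, by showing that it exceeds the complex rank by at most this factor. The previous bounds left a factor linear in $n$. We also settle the smallest open case: the real rank of $x_0^2x_1^2x_2^2$ is $13$.
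\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be $\RR$ or $\CC$, and let $F$ be a form of degree $d$ in $S=\KK[x_0,\ldots,x_n]$. The {\it Waring rank} $\rk_\KK(F)$ is the least number of terms in an expression
$$
F=\sum_{i=1}^r c_iL_i^d,
$$
with scalars $c_i\in\KK$ and linear forms $L_i\in S$. Throughout the paper,
$$
M=x_0^{a_0}\cdots x_n^{a_n},\qquad 0<a_0\leq\ldots\leq a_n,
$$
is a monomial of degree $d$, and $\log$ is the natural logarithm.

The complex rank of $M$ was found by Carlini, Catalisano and Geramita \cite{CCG}. Its real rank has been computed in two cases. Boij, Carlini and Geramita \cite{BCG} showed that it equals $d$ when $n=1$. Carlini, Kummer, Oneto and Ventura \cite{CKOV} showed that it equals the complex rank when $a_0=1$, and that it is larger otherwise. For the first monomial outside these two families, namely $x_0^2x_1^2x_2^2$, the real rank is at most $13$ by \cite{CKOV} and at least $11$ by \cite[Example 6.7]{MMSV}.

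For arbitrary monomials, even the order of magnitude of the real rank is unknown. The upper bound of \cite{CKOV} can exceed the complex rank by a factor close to $2^n$. Han and Moon \cite{HM} lowered this factor to $n+1$, and to our knowledge theirs is the best general bound in the literature.

Our main result is that, for every monomial with $n\geq 2$,
\begin{equation}\label{main}
\rk_\CC(M)\ \leq\ \rk_\RR(M)\ \leq\ C\min\{\log^2 n,\ \log d\}\cdot\rk_\CC(M),
\end{equation}
where $C$ is an absolute constant. Moreover, the ratio of the two ranks is at most $e^{1/n}$ as soon as $a_1\geq Ca_0\log^2n$. We do not obtain a closed formula for the real rank, and we do not know whether the ratio is bounded.

The proof starts from the obstruction found in \cite{CKOV}. Minimal complex decompositions of $M$ come from polynomial systems with a gap below the leading terms, and such a gap forces non-real solutions. We show that it forces very few of them: their number can be bounded independently of the degrees of the equations. These few solutions can then be traded for real points at a small cost.

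Section \ref{Background} collects the earlier results and the two lemmas that we need. Section \ref{Results} contains the new results. Systems with a gap and few non-real solutions are constructed in Theorem \ref{gap systems}. From them we derive Theorem \ref{norm bound}, Corollary \ref{log n} and Theorem \ref{log d}, which give \eqref{main}. In Theorem \ref{thirteen} we prove, by a separate argument, that $\rk_\RR(x_0^2x_1^2x_2^2)=13$.

\section{Background}\label{Background}

The ring $T=\KK[X_0,\ldots,X_n]$ acts on $S$, with $X_i$ acting as $\partial/\partial x_i$. We write $F^\perp\subset T$ for the annihilator of a form $F$. A finite set $\XX\subset\PP^n$ is {\it apolar} to $F$ if its ideal $I_\XX$ lies in $F^\perp$.

\begin{lemma}[{\sc Apolarity Lemma}, {\cite[Lemma 1.15]{IK}}]\label{Apolarity}
A form $F$ of degree $d$ is a linear combination of $L_1^d,\ldots,L_r^d$ if and only if the set $\{[L_1],\ldots,[L_r]\}\subset\PP^n$ is apolar to $F$.
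\end{lemma}

We put $A_i=a_i+1$, so that $M^\perp=(X_0^{A_0},\ldots,X_n^{A_n})$.

\begin{theorem}[{\cite[Corollary 3.3]{CCG}}]\label{CCG Theorem}
We have $\rk_\CC(M)=A_1\cdots A_n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{HM Theorem}
We have $\rk_\RR(M)\leq\frac12\big(\prod_{i=0}^nA_i-\prod_{i=0}^n(A_i-2)\big)$.
\end{theorem}

We shall study the ratio
$$
\varrho(M)=\frac{\rk_\RR(M)}{\rk_\CC(M)}\geq 1.
$$
Since $1-\prod(1-2/A_i)\leq\min\{1,\sum 2/A_i\}$, the two theorems give
\begin{equation}\label{old ratio}
\varrho(M)\leq\frac{A_0}{2}\qquad\text{and}\qquad\varrho(M)\leq1+\sum_{i=1}^n\frac{A_0}{A_i}\leq n+1.
\end{equation}

Let $s\geq1$ be an integer. A {\it system with gap $s$} is a system of equations
\begin{equation}\label{system}
X_i^{A_i}+F_i=0,\qquad i=1,\ldots,k,
\end{equation}
where $F_i\in\RR[X_1,\ldots,X_k]$ and $\deg F_i\leq A_i-s$. For a graded monomial order the leading terms are pairwise coprime, so the equations form a Gr\"obner basis. Hence there are $A_1\cdots A_k$ solutions in $\CC^k$, counted with multiplicity. If $3\leq s\leq\min A_i$, they are never all real and distinct, by \cite[Theorem 3.4]{CKOV}.

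To deal with non-real solutions, we say that a finite set $\YY\subset\RR^k$ {\it covers} a set $\WW\subset\CC^k$ {\it in degree $D$} if every polynomial of degree at most $D$ that vanishes on $\YY$ also vanishes on $\WW$.

\begin{lemma}\label{functional}
Consider a system \eqref{system} with gap $s$, and let $a=(a_1,\ldots,a_k)$. For $\lambda\in\RR$ and $H\in\RR[X_1,\ldots,X_k]$, let $\mu_\lambda(H)$ be the coefficient of $X^a$ in the remainder of $H$ modulo the polynomials $X_i^{A_i}+\lambda F_i$.
\begin{enumerate}
\item If $|\alpha|<|a|$, then $\mu_\lambda(X^\alpha)=0$. Otherwise $\mu_\lambda(X^\alpha)$ is a polynomial in $\lambda$ of degree at most $(|\alpha|-|a|)/s$. Its value at $\lambda=0$ is $1$ if $\alpha=a$, and $0$ if $\alpha\neq a$.
\item Suppose that the $X_i^{A_i}+\lambda F_i$ have $A_1\cdots A_k$ distinct common zeros, and that $\YY$ covers these in degree $D$. Then, on polynomials of degree at most $D$, the functional $\mu_\lambda$ is a real linear combination of the evaluations at the points of $\YY$.
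\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $X_i^{A_i}$ by $-\lambda F_i$ in a monomial produces one factor $\lambda$ and lowers the degree by at least $s$. This gives (1). In (2) the ideal is radical, so it contains every polynomial of degree at most $D$ vanishing on $\YY$. Thus, in these degrees, $\mu_\lambda$ factors through restriction to $\YY$.
\end{proof}

\begin{lemma}\label{cover}
Let $k\geq2$, and let $\WW\subset\CC^k$ be a nonempty finite set, stable under conjugation.
\begin{enumerate}
\item The set $\WW$ is covered in degree $D$ by at most $(D+1)|\WW|$ real points.
\item If $\WW$ imposes independent conditions on polynomials of degree at most $R-2$, then it is covered in degree $D$ by at most $DR^{k-1}+1$ real points.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\CC^k$ lies on a line defined over $\RR$. Taking $D+1$ real points on one such line for each point of $\WW$ proves (1).

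For (2), let $r\in\{R-1,R\}$ be odd. As $\WW\subset\PP^k$ imposes independent conditions in degree $r-1$, its homogeneous ideal is generated in degrees at most $r$; see \cite[Chapter 4]{Eis}. Therefore $k-1$ general forms of degree $r$ in this ideal cut out a smooth curve $\Gamma$. Indeed, Bertini's theorem applies away from $\WW$, and at each point of $\WW$ the differentials of general forms are independent. The ideal is defined over $\RR$, so we may choose the forms to be real.

A complete intersection curve is connected, hence $\Gamma$ is irreducible. Its degree $r^{k-1}$ is odd, so it has a real point, and by smoothness it has infinitely many. Only finitely many of them are at infinity, because $\WW\subset\Gamma$. By B\'ezout's theorem, a polynomial of degree at most $D$ vanishing at $Dr^{k-1}+1$ points of $\Gamma\cap\RR^k$ vanishes on $\Gamma$.
\end{proof}

\section{Real versus complex ranks of monomials}\label{Results}

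We begin with the construction of systems with a gap and few non-real solutions. The real solutions are produced by rescaling the variables and passing to a limit, as in Viro's patchworking method and its extension to complete intersections by Sturmfels \cite{Stu}. The idea is the following. In a chain of equations $X_i^m=cX_{i+1}$, fixing the last variable leads mostly to non-real values of the others, while fixing the first one leads only to real values. We use expansions in base $m$ to make the equation that follows a chain fix the first variable of that chain.

\begin{theorem}\label{gap systems}
Let $k\geq2$, $s\geq1$ and $m=s+1$, and let $A_1,\ldots,A_k>km$. There is a system \eqref{system} with gap $s$ and with $A_1\cdots A_k$ distinct solutions, of which at most $(km)^k$ are not real.

More precisely, all non-real solutions belong to a nonempty set $\WW$ of at most $(km)^k$ solutions, which is stable under conjugation and imposes independent conditions on polynomials of degree at most $k^2m-k$.
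\end{theorem}

\begin{proof}
Indices are taken modulo $k$. Put $b_i=A_i-km\geq1$, $\kappa=(-1)^kk!$ and
$$
Q_i=\prod_{c=1}^k(X_i^m-cX_{i+1}),\qquad \Omega_i=\{w\in m^{1-k}\ZZ ~|~ 0\leq w<b_i\}.
$$
Each $w\in\Omega_i$ has a unique expansion $w=\sum_{r=0}^{k-1}\beta_rm^{-r}$ with integers $0\leq\beta_0<b_i$ and $0\leq\beta_r<m$ for $r\geq1$. We attach to it the monomial
$$
N_{i,w}=X_i^{\beta_0}X_{i-1}^{\beta_1}\cdots X_{i-k+1}^{\beta_{k-1}}.
$$
For positive real numbers $\gamma$ and $\tau$, let
$$
G_i=X_i^{b_i}Q_i+\kappa X_{i+1}^k\sum_{w\in\Omega_i}\gamma^{(b_i-w)^2}\,\tau^{\,b_i-w}\,N_{i,w}.
$$
The polynomial $X_i^{b_i}Q_i-X_i^{A_i}$ has degree $A_i-s$. The other terms have degree at most
$$k+(b_i-1)+(k-1)(m-1)=A_i-m.$$
So $G_1=\ldots=G_k=0$ is a system with gap $s$. We choose first $\gamma$ and then $\tau$ sufficiently small, and we locate the solutions in three steps.

\smallskip
{\it Step 1: real solutions near the origin.} Fix a nonempty subset $J\subset\ZZ/k\ZZ$. For each $i$, put $v_i=m^{-r}$, where $r\geq0$ is least with $i+r\in J$. Then
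$$
v_i<1\ \text{ and }\ mv_i=v_{i+1}\quad\text{if }i\notin J,\qquad\qquad v_i=1\ \text{ and }\ mv_i>v_{i+1}\quad\text{if }i\in J.
$$
It follows that
\begin{equation}\label{weights}
v_{i-r}\geq m^{-r}v_i,\quad\text{with equality if and only if } i-1,\ldots,i-r\notin J.
\end{equation}
For $j\in J$, let $q_j\geq0$ be the largest integer with $j-1,\ldots,j-q_j\notin J$. The intervals $\{j-q_j,\ldots,j\}$ partition $\ZZ/k\ZZ$, so $\sum_{j\in J}q_j=k-|J|$.

Substitute $X_i=\tau^{v_i}Y_i$ for all $i$, and divide $G_i$ by $\tau^{b_iv_i+kv_{i+1}}$. The summand $X_i^{b_i}Q_i$ becomes
$$Y_i^{b_i}\prod_{c=1}^k(\tau^{mv_i-v_{i+1}}Y_i^m-cY_{i+1}).$$
By \eqref{weights}, the exponent of $\tau$ in the term indexed by $w$ is
$$
b_i-w+\sum_{r=0}^{k-1}\beta_rv_{i-r}-b_iv_i\ \geq\ (b_i-w)(1-v_i)\ \geq\ 0.
$$
This exponent is positive if $i\notin J$. If $i\in J$, it vanishes exactly when $\beta_r=0$ for all $r>q_i$, that is, when $w\in m^{-q_i}\ZZ$. Hence, as $\tau\to0$, the rescaled system tends to
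\begin{align}
Y_i^{b_i}\prod_{c=1}^k(Y_i^m-cY_{i+1})&=0\qquad(i\notin J),\label{limit 1}\\
\kappa Y_{j+1}^k\Big(Y_j^{b_j}+\sum_{w\in\Omega_j\cap m^{-q_j}\ZZ}\gamma^{(b_j-w)^2}N_{j,w}(Y)\Big)&=0\qquad(j\in J).\label{limit 2}
\end{align}

We solve \eqref{limit 1} by choosing $c_i\in\{1,\ldots,k\}$ and setting $Y_{i+1}=Y_i^m/c_i$, for each $i\notin J$. Fix $j\in J$ and write $q=q_j$ and $t=Y_{j-q}$. For $0\leq r\leq q$, the variable $Y_{j-r}$ is now a positive constant times $t^{m^{q-r}}$. Thus each $N_{j,w}(Y)$ in \eqref{limit 2} is a positive constant times $t^{wm^q}$, and the expression in parentheses becomes
\begin{equation}\label{univariate}
\sum_{l=0}^{L}h_l\,\varepsilon^{l^2}\,t^{L-l},\qquad L=b_jm^q,\quad\varepsilon=\gamma^{1/m^{2q}},
\end{equation}
where the $h_l$ are positive and independent of $\gamma$. For $0\leq l_0\leq L$ and small $\gamma$, the term $l=l_0$ dominates the sum at $t=-\varepsilon^{2l_0}$. So the signs at these $L+1$ points alternate, and \eqref{univariate} has $L$ distinct negative roots. We fix $\gamma$ so that this holds for the finitely many choices of $J$, $(c_i)$ and $j$.

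We have found
$$k^{k-|J|}\prod_{j\in J}b_jm^{q_j}=(km)^{k-|J|}\prod_{j\in J}b_j$$
real solutions of the limit system, all with nonzero coordinates. They are simple: the roots of \eqref{univariate} are simple, and the factors of \eqref{limit 1} and \eqref{limit 2} that we did not use do not vanish there. By the implicit function theorem, for small $\tau$ they give simple real solutions of the original system, in which $|X_i|$ has exact order $\tau^{v_i}$. Different sets $J$ give different vectors $(v_i)$, hence different solutions. The total number is
$$
\sum_{J\neq\emptyset}(km)^{k-|J|}\prod_{j\in J}b_j=A_1\cdots A_k-(km)^k.
$$

\smallskip
{\it Step 2: the set $\WW$.} Without rescaling, $G_i$ tends to $X_i^{b_i}Q_i$ as $\tau\to0$. For each $(c_i)\in\{1,\ldots,k\}^k$, the $k$ equations $X_{i+1}=X_i^m/c_i$ reduce to $X_1^{m^k}=cX_1$ with $c>0$. So the limit system has a set $\WW_0$ of $k^k(m^k-1)$ simple solutions with nonzero coordinates, and $\WW_0$ is stable under conjugation. The $Q_i$ vanish on $\WW_0$ and have leading forms $X_i^{km}$. Reducing modulo the $Q_i$, we see that every function on $\WW_0$ is given by a polynomial of degree at most $k(km-1)$. This is an open condition on the points. Therefore, for small $\tau$, the set $\WW_0$ deforms to a set $\WW$ of $(km)^k-k^k$ simple solutions with the properties in the statement. They stay away from the origin, so they differ from those of Step 1. We now fix $\tau$.

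\smallskip
{\it Step 3: the origin.} We have $G_i=\kappa_iX_{i+1}^k+(\text{terms of degree}>k)$, where $\kappa_i\neq0$ comes from $w=0$. Replace the term $\kappa_iX_{i+1}^k$ by $\kappa_i\prod_{c=1}^k(X_{i+1}-c\delta)$, with $\delta>0$ small. The system still has gap $s$, because $k\leq A_i-s$. The solutions of Steps 1 and 2 persist, together with their properties. If we substitute $X=\delta Y$, divide by $\delta^k$ and let $\delta\to0$, the equations become $\kappa_i\prod_c(Y_{i+1}-c)=0$. This yields $k^k$ further simple real solutions. We have now found $A_1\cdots A_k$ distinct solutions, so there are no others.
\end{proof}

To pass from these systems to Waring decompositions, we split the variables into blocks and use one system for each block. A gap smaller than $A_0$ causes error terms. We remove them by interpolation in a parameter, a device that goes back to Bini \cite{Bini}. A single interpolation serves all the blocks at once.

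\begin{proposition}\label{blocks}
Let $s\geq1$ and $m=s+1$. Partition $\{1,\ldots,n\}$ into blocks $B$ such that $|B|\geq2$ and $A_i>|B|m$ for all $i\in B$. For a block $B$ of size $k$, put
$$
D_B=a_0+\sum_{i\in B}a_i,\qquad\epsilon_B=\frac{D_B\cdot\min\{(km)^k,\ (k^2m)^{k-1}\}}{\prod_{i\in B}A_i}.
$$
Then
$$
\varrho(M)\leq\Big\lceil\frac{A_0}{s}\Big\rceil\prod_B(1+\epsilon_B).
$$
\end{proposition}

\begin{proof}
For each block $B$, take the system $X_i^{A_i}+F_i=0$ of Theorem \ref{gap systems} in the variables $X_i$, $i\in B$. Its solutions are simple, so the conclusions of the theorem also hold for $X_i^{A_i}+\lambda F_i=0$ when $\lambda\in\RR$ is close to $1$. For such a $\lambda$, keep the solutions outside $\WW$, which are real, and cover $\WW$ by Lemma \ref{cover}, with $R=k^2m$. This gives a real set $\YY_{B,\lambda}$ that covers all the solutions in degree $D_B$ and satisfies
$$
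|\YY_{B,\lambda}|\leq(1+\epsilon_B)\prod_{i\in B}A_i.
$$
Let $\mu_{B,\lambda}$ be the functional of Lemma \ref{functional}. In degrees at most $D_B$ it agrees with a real combination $\nu_{B,\lambda}$ of evaluations at points of $\YY_{B,\lambda}$. The tensor product $\nu_\lambda=\bigotimes_B\nu_{B,\lambda}$ is a combination of evaluations at points of $\prod_B\YY_{B,\lambda}\subset\RR^n$.

Let $a=(a_1,\ldots,a_n)$, and let $X^\alpha$ be a monomial in $X_1,\ldots,X_n$ of degree at most $d$. We write $\alpha_B$ and $a_B$ for the restrictions to $B$. We claim that
\begin{equation}\label{product}
\nu_\lambda(X^\alpha)=\prod_B\mu_{B,\lambda}(X^{\alpha_B}),
\end{equation}
and that the right side is a polynomial in $\lambda$ of degree at most $a_0/s$. If $|\alpha_B|<|a_B|$ for some $B$, then both sides vanish. Otherwise the integers $|\alpha_B|-|a_B|$ are nonnegative, and their sum is at most $a_0$. Then $|\alpha_B|\leq D_B$ for every $B$, which proves \eqref{product}, and the degree bound follows from Lemma \ref{functional}(1).

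Choose $\lfloor a_0/s\rfloor+1=\lceil A_0/s\rceil$ distinct real numbers $\lambda_j$ close to $1$. By Lagrange interpolation, there are $c_j\in\RR$ with $\sum_jc_jP(\lambda_j)=P(0)$ for all polynomials $P$ of degree at most $a_0/s$. By \eqref{product} and Lemma \ref{functional}(1), the functional $\nu=\sum_jc_j\nu_{\lambda_j}$ takes the value $1$ on $X^a$ and vanishes on all other monomials of degree at most $d$. Write $\nu(H)=\sum_yw_yH(y)$, with $y\in\RR^n$ and $w_y\in\RR$. The multinomial theorem gives
$$
\sum_yw_y\,(x_0+y_1x_1+\ldots+y_nx_n)^d=\frac{d!}{a_0!\cdots a_n!}\,M.
$$
The sum has at most $\lceil A_0/s\rceil\cdot A_1\cdots A_n\cdot\prod_B(1+\epsilon_B)$ terms, and we conclude by Theorem \ref{CCG Theorem}.
\end{proof}

The second bound in \eqref{old ratio} involves the $\ell^1$-norm of the vector $(A_0/A_i)_{i\geq1}$. We can now replace it by an $\ell^p$-norm. The constants below are not optimized.

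\begin{theorem}\label{norm bound}
Let $p$ be an integer with $1\leq p\leq n-1$, and let
$$
\Theta=54\,p^2\Big(\sum_{i=1}^n\Big(\frac{a_0+1}{a_i+1}\Big)^p\Big)^{1/p}.
$$
If $\Theta\leq1$, then $\varrho(M)\leq\exp(\Theta^p)$. If $\Theta>1$, then $\varrho(M)\leq9\,\Theta$.
\end{theorem}

\begin{proof}
Since $n\geq p+1$, we can partition $\{1,\ldots,n\}$ into blocks with sizes between $p+1$ and $2p+1$. Let $s$ be a positive integer with $s\Theta\leq A_0$, and let $m=s+1$. For a block $B$ of size $k$ we have $k\leq3p$ and $m\leq2s$, so that
$$3k^2m\leq54p^2s\leq A_i\qquad\text{for all }i\geq1.$$
In particular, Proposition \ref{blocks} applies. Using $D_B\leq(k+1)\max_{i\in B}A_i$ and $k+1\leq3^{k-1}$, we get
$$
\epsilon_B\leq\Big(\frac{3k^2m}{\min_{i\in B}A_i}\Big)^{k-1}\leq\Big(\frac{54p^2s}{\min_{i\in B}A_i}\Big)^{p}.
$$
Therefore $\sum_B\epsilon_B\leq(s\Theta/A_0)^p$, and
$$
\varrho(M)\leq\lceil A_0/s\rceil\exp\big((s\Theta/A_0)^p\big).
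$$
If $\Theta\leq1$, we take $s=A_0$. If $1<\Theta\leq A_0$, we take $s=\lfloor A_0/\Theta\rfloor\geq A_0/(2\Theta)$ and obtain $\varrho(M)\leq e(2\Theta+1)\leq9\Theta$. If $\Theta>A_0$, the statement follows from \eqref{old ratio}.
\end{proof}

\begin{corollary}\label{log n}
For every monomial $M$ in $n+1\geq3$ variables,
$$
\rk_\RR(M)\leq1400\,\lceil\log n\rceil^2\,\rk_\CC(M).
$$
If moreover $a_1+1\geq400\lceil\log n\rceil^2(a_0+1)$, then $\rk_\RR(M)\leq e^{1/n}\,\rk_\CC(M)$.
\end{corollary}

\begin{proof}
Take $p=\lceil\log n\rceil$ in Theorem \ref{norm bound}. Then $n^{1/p}\leq e$, so $\Theta\leq54e\,p^2A_0/A_1$. The first statement follows because $9\cdot54e<1400$. In the second case $\Theta\leq1/e$, because $54e^2<400$, and so $\Theta^p\leq1/n$.
\end{proof}

One logarithm can be saved when the degree is bounded by a polynomial in $n$.

\begin{theorem}\label{log d}
For every monomial $M$ of degree $d\geq2$,
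$$
\rk_\RR(M)\leq100\,\lceil\log d\rceil\,\rk_\CC(M).
$$
\end{theorem}

\begin{proof}
Let $p=\lceil\log d\rceil$. By \eqref{old ratio}, we may assume that $n\geq p+1$ and $A_0\geq18p$. We use blocks with sizes between $p+1$ and $2p+1$, and we take $s=\lfloor A_0/(18p)\rfloor$ and $m=s+1$. For a block of size $k$ we have $km\leq6ps\leq A_0/3$. So Proposition \ref{blocks} applies, and $\epsilon_B\leq3^{-p-1}D_B$. Since $\sum_BD_B\leq2d\leq2\cdot3^p$, we get $\sum_B\epsilon_B\leq1$. Hence $\varrho(M)\leq e\lceil A_0/s\rceil\leq36e\,p<100p$.
\end{proof}

\begin{example}
For $M=(x_0\cdots x_n)^n$, the bound of Theorem \ref{HM Theorem} is larger than $\frac25(n+1)^{n+1}$. By Theorem \ref{log d}, the real rank lies between $(n+1)^n$ and $O((n+1)^n\log n)$.

There is also a gain in few variables. Let $M=x_0^2(x_1x_2x_3)^b$ with $b\geq12$. Proposition \ref{blocks}, with one block and $s=3$, gives $\rk_\RR(M)\leq(b+1)^3+1296(3b+2)$, whereas Theorem \ref{HM Theorem} gives $(b+1)^3+3b^2+1$.
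\end{example}

We end with the smallest open case, where the decomposition given in \cite[Proposition 3.6]{CKOV} turns out to be minimal. As in \cite[Theorem 3.4]{CKOV}, the obstruction comes from summing functions of degree at most two over the points. Here we compute these sums by residues on the Fermat cubic.

\begin{theorem}\label{thirteen}
The real rank of $M=x_0^2x_1^2x_2^2$ is $13$.
\end{theorem}

\begin{proof}
The upper bound is \cite[Proposition 3.6]{CKOV}; it is also a case of Theorem \ref{HM Theorem}. Suppose that $M$ has a real decomposition with $r\leq12$ nonzero terms, and let $\XX\subset\PP^2$ be the corresponding apolar set of $r$ points. Recall that $M^\perp=(X_0^3,X_1^3,X_2^3)$.

\smallskip
{\it Step 1: reduction to the Fermat cubic.} Fix coordinate vectors for the points of $\XX$. There are nonzero real numbers $w_P$ such that every $H\in T_6$ sends $M$ to $\sum_{P\in\XX}w_PH(P)$. These weights define a nondegenerate diagonal bilinear form on $\RR^\XX$. If no cubic vanished on $\XX$, evaluation would embed $T_3$ in $\RR^\XX$ as a subspace of dimension $10$. Its orthogonal complement would contain the three independent vectors $X_0^3,X_1^3,X_2^3$, which forces $r\geq13$.

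So $\XX$ lies on a real cubic, and by Lemma \ref{Apolarity} this cubic has the form $c_0X_0^3+c_1X_1^3+c_2X_2^3$. If some $c_i$ were zero, its real points would lie on a line. That is impossible, since $M^\perp$ contains no linear form. After a real scaling of the variables, $\XX$ therefore lies on the smooth curve of genus one
$$
E:\ X_0^3+X_1^3+X_2^3=0.
$$
Adding real points of $E$ preserves apolarity, so we may assume that $|\XX|=12$.

\smallskip
{\it Step 2: some functions on $E$.} Let $\xi=-X_1/X_0$ and $\eta=-X_2/X_0$, so that $\xi^3+\eta^3=1$. Put
$$
u=\xi+\eta=\frac{X_0^2}{X_1^2-X_1X_2+X_2^2},\qquad g_\pm=u^2\pm\sqrt{-3}\,(\xi^2-\eta^2).
$$
Then
\begin{equation}\label{identities}
1/u=\xi^2-\xi\eta+\eta^2,\qquad g_++g_-=2u^2,\qquad g_+g_-=4u.
\end{equation}
The line $X_0=0$ meets $E$ transversally in $O=[0:1:-1]$ and in two non-real points. At the real points of $E$, the function $u$ is regular and nonnegative, and it vanishes only at $O$. By \eqref{identities}, the functions $g_\pm$ are also regular at the real points. There they take conjugate values with real part $u^2$, so $u^4\leq|g_+|^2=4u$. We record that
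\begin{equation}\label{real points}
|g_+|^2=4u\quad\text{and}\quad0\leq u<2\qquad\text{on }E(\RR).
\end{equation}

\smallskip
{\it Step 3: replacing twelve points by three.} We claim that there is an effective divisor $\Delta$ of degree $3$ on $E$, stable under conjugation, which agrees with $\XX$ along $X_0=0$ and satisfies
\begin{equation}\label{traces}
\sum_{P\in\XX}\psi(P)=\sum_{P\in\Delta}\psi(P)
\end{equation}
for $\psi=u$ and $\psi=g_+$, and also for $\psi=1/u$ if $O\notin\XX$. Points of $\Delta$ are counted with multiplicity.

The forms $X_0^3$ and $X_1^3$ have no common zero on $E$. They give a Koszul sequence
$$
0\to\OO_E(-6)\to\OO_E(-3)^{\oplus2}\to\OO_E\to0,
$$
defined over $\RR$. Let $\theta\in H^1(\OO_E(-6))\cong H^0(\OO_E(6))^*$ be the image of $1$ under the connecting map. It is annihilated by $X_0^3$ and $X_1^3$. As a functional on sextics, $\theta$ therefore vanishes on the multiples of $X_0^3$, of $X_1^3$ and of the equation of $E$. So it vanishes on $(M^\perp)_6\supset(I_\XX)_6$.

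Now twist the sequence by $\OO_E(\XX)$, and let $\sigma$ be a real section of $\OO_E(\XX)$ with divisor $\XX$. The connecting map sends $\sigma$ to $\sigma\theta$. By Serre duality, this is the restriction of $\theta$ to the sextics through $\XX$, which is zero. Hence
$$
\sigma=X_0^3\sigma_0+X_1^3\sigma_1,
$$
where $\sigma_0$ and $\sigma_1$ are real sections of a line bundle of degree $12-9=3$. The zeros of $\sigma$ are simple, so $\sigma_1$ and $\sigma$ have the same order at each point with $X_0=0$. In particular $\sigma_1\neq0$. Let $\Delta$ be its divisor, and let
$$
\varphi=\frac{\sigma}{X_1^3\sigma_1}=1+\frac{X_0^3\sigma_0}{X_1^3\sigma_1}.
$$
The divisor of $\varphi$ is $\XX-\Delta-3Z$, where $Z$ consists of the three points with $\xi=0$ and $\eta^3=1$.

Each of the functions $\psi$ above is a form of degree one or two in $\xi$ and $\eta$. So its sum over $Z$ is zero, and its poles lie on $X_0=0$ and have order at most two. At a point with $X_0=0$ that is not in $\XX$, the function $\varphi-1$ vanishes to order at least three, so $\psi\,d\varphi/\varphi$ is regular there. If $O\in\XX$, then $\varphi(O)=1$, and $u$ and $g_+$ are regular at $O$. The residue theorem for $\psi\,d\varphi/\varphi$ now gives \eqref{traces}.

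\smallskip
{\it Step 4: the sum $U=\sum_{P\in\XX}u(P)$ is less than $8$.} Suppose that $U\geq8$. By \eqref{real points} and \eqref{traces}, the points of $\Delta$ are not all real. Thus $\Delta=P_0+Q+\overline Q$ with $P_0$ real. Let $z=|u(Q)|$. Then
\begin{equation}\label{U}
8\leq U\leq u(P_0)+2z,
\end{equation}
and so $z>3$. If $O\in\XX$, then $P_0=O$ and $u(P_0)=0$. Otherwise \eqref{real points} and \eqref{traces} give $1/u(P_0)\geq12/2-2/z>1$. In both cases $u(P_0)<1$, and \eqref{U} yields $z>7/2$.

Since $g_+(\overline Q)=\overline{g_-(Q)}$, the identities \eqref{identities} imply
$$
|g_+(Q)+g_+(\overline Q)|^2\geq\big(|g_+(Q)|+|g_-(Q)|\big)^2-4\,|g_+(Q)g_-(Q)|\geq4z^4-16z.
$$
On the other hand, \eqref{traces}, the Cauchy--Schwarz inequality, \eqref{real points} and \eqref{U} give
$$
|g_+(Q)+g_+(\overline Q)|^2=\Big|\sum_{P\in\XX}g_+(P)-g_+(P_0)\Big|^2\leq13\cdot4\,\big(U+u(P_0)\big)\leq104\,(z+1).
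$$
Hence $z^3\leq30+26/z<38$. This contradicts $z^3>(7/2)^3>42$.

\smallskip
{\it Step 5: conclusion.} By symmetry, Step 4 applies to each of the functions
$$
u_0=-\frac{X_1+X_2}{X_0},\qquad u_1=-\frac{X_0+X_2}{X_1},\qquad u_2=-\frac{X_0+X_1}{X_2}.
$$
So the sum of $u_0+u_1+u_2$ over $\XX$ is less than $24$. However, clearing denominators shows that
$$
u_0+u_1+u_2=2+u_0u_1u_2,
$$
and the $u_i$ are regular and nonnegative on $E(\RR)$. The sum over the twelve points of $\XX$ is therefore at least $24$, a contradiction.
\end{proof}

\end{document}
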